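\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Invariance of the Metastate in Spin Glasses with Asymmetric Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman and Stein proved that flip-related boundary conditions give the same metastate in the Edwards-Anderson model, provided the coupling distribution is symmetric about zero. They also conjectured that the average over the metastate is the same for all coupling-independent boundary conditions. We prove invariance theorems that do not require the symmetry. For an arbitrary coupling distribution, the periodic and antiperiodic metastates coincide at every temperature whenever the asymmetry is below an explicit percolation threshold; on the square lattice this covers the $\pm J$ model for $0.147<p<0.853$. For biased Gaussian and $\pm J$ couplings, the plus and minus metastates coincide at every temperature if and only if the magnetization vanishes on the Nishimori line. For Gaussian couplings with a small mean, we prove the conjecture in its translation-averaged form, allowing even boundary conditions that depend on the couplings. It follows in that case that whether finite volumes show only a single pair of pure states does not depend on the boundary conditions.
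\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Much of what is rigorously known about boundary conditions in short-range spin glasses comes from one symmetry. If the couplings of the Edwards-Anderson (EA) model \cite{EA} are distributed symmetrically about zero, then reversing any set of them leaves their distribution unchanged. Newman and Stein \cite{NS98} used this to prove that flip-related boundary conditions (b.c.'s), such as periodic and antiperiodic, yield the same metastate in every dimension and at every temperature. They went on to argue heuristically that the \emph{average} over the metastate is the same for any two coupling-independent b.c.'s, and that a large volume displays at most one pair of pure states. Later accounts state the theorem in its original form \cite{NRS}.

Recent progress also relies on the symmetry. Conditioned on a spin configuration drawn from the Gibbs state, Gaussian couplings have a strongly log-concave distribution, and a gauge transformation then removes the conditioning. This observation is used in Refs.~\cite{MMP,ALMP}, which credit it to earlier work on mean field models. Those papers, together with Ref.~\cite{Goel}, show that the free energy and the local overlaps of the EA model become mean-field-like as $d\to\infty$. Whether mixed states occur in a fixed dimension remains open.

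The symmetric model, however, is a single line in the phase diagram of the random-bond Ising model. If the couplings have any bias, however small, reversing those on one face of a large cube produces a distribution nearly singular to the original. The proof in Ref.~\cite{NS98} then fails. The conditioning argument fails too, because the conditional distribution of the couplings now depends on the spins.

In this paper we show that invariance survives the loss of symmetry. There are three main results.

(1) For \emph{every} coupling distribution whose asymmetry $\theta$, defined in Eq.~(\ref{eq:theta}), is below the bond percolation threshold, periodic and antiperiodic b.c.'s give the same metastate at all temperatures. The error in a finite volume is exponentially small, and no subsequence of volumes is needed (Theorem 1).

(2) A fixed b.c.\ and its global flip give the same metastate at all temperatures if the magnetization on the Nishimori line vanishes. For Gaussian and $\pm J$ couplings this condition is also necessary (Theorem 2).

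(3) For Gaussian couplings with a small mean, and for a class of related distributions, all b.c.'s give the same translation-averaged average over the metastate, whether or not they are flip-related (Theorem 3).

Results (1) and (2) come from a single inequality, which reduces to the theorem of Ref.~\cite{NS98} when the couplings are symmetric. Its ingredients are Nishimori's gauge averaging \cite{Nishimori,Kitatani} and the information-percolation method \cite{AB,PW}. At zero mean, result (3) is a quick consequence of the log-concavity just mentioned, and our contribution is the case of nonzero mean. There the new step is a Poincar\'e inequality for the disorder-averaged distribution of the spins, valid even at low temperature, which takes the place of gauge symmetry.

Section~\ref{sec:meta} recalls the metastate. Section~\ref{sec:gauge} proves the basic inequality, and Section~\ref{sec:invariance} derives Theorems 1 and 2 from it. Section~\ref{sec:average} treats the average over the metastate, and Section~\ref{sec:pure} draws a consequence for the pure state structure. Section~\ref{sec:conclusions} summarizes what has and has not been shown.

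\section{Metastates}
\label{sec:meta}

We consider the EA Ising Hamiltonian on $\mathbb Z^d$, $d\ge2$, in zero field:
\begin{equation}
{\cal H}_J(\sigma)=-\sum_e J_e\sigma_e ,\qquad \sigma_e=\sigma_x\sigma_y\ \text{ for } e=\{x,y\}.
\end{equation}
The sum is over nearest-neighbor bonds. The $J_e$ are independent with common distribution $\nu$, and $\E$ denotes the average over them and over any auxiliary randomness. The inverse temperature is $\beta$. In Sections~\ref{sec:gauge} and \ref{sec:invariance} we allow $\beta=\infty$, where a finite-volume Gibbs state is the uniform distribution on ground states.

Let $\Lambda_L=\{-L,\dots,L\}^d$. Let ${\cal B}_L$ be the set of bonds with both ends in $\Lambda_L$, and $\partial{\cal B}_L$ the set with exactly one. The outer ends of the latter form $\partial\Lambda_L$. Free b.c.'s discard $\partial{\cal B}_L$, and a fixed b.c.\ specifies spins $\eta$ on $\partial\Lambda_L$. For periodic b.c.'s, each bond leaving $\Lambda_L$ in a positive coordinate direction is reattached to the opposite face. A \emph{twist} $t\in\{\pm1\}^d$ multiplies the reattached couplings in direction $i$ by $t_i$, so twists include all combinations of periodic and antiperiodic b.c.'s. We write $\Gamma_L$ for the finite-volume Gibbs state.

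An Aizenman-Wehr metastate \cite{AW} is obtained from a limit of the joint distribution of $(J,\Gamma_L)$ along a sequence of volumes. It is the conditional distribution $\kappa_J$ of the limiting state $\Gamma$ given $J$. The histogram construction \cite{NS97} instead fixes $J$ and takes limits of $N^{-1}\sum_{L\le N}\delta_{\Gamma_L}$. The average over the metastate is the Gibbs state $\rho_J=\int\Gamma\,\kappa_J(d\Gamma)$.

For $n<L$ define the \emph{window data}
\begin{equation}
{\cal W}_{n,L}=\big((J_e)_{e\in{\cal B}_n},\ \text{the marginal of }\Gamma_L\text{ on }\Lambda_n\big).
\end{equation}
Given two b.c.'s, let $d_{n,L}$ be the total variation distance between the two distributions of ${\cal W}_{n,L}$. If $d_{n,L}\to0$ as $L\to\infty$ for each $n$, then the Aizenman-Wehr limits exist along the same sequences of volumes, and the metastates agree for almost every $J$.

We call a metastate \emph{covariant} if it has two properties. First, translating $J$ translates $\kappa_J$. Second, if $\Delta$ is a change in finitely many couplings, then $\kappa_{J+\Delta}$ is the image of $\kappa_J$ under
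\begin{equation}
\label{eq:cov}
\Gamma\mapsto\Gamma^\Delta,\qquad
\Gamma^\Delta(\,\cdot\,)=\Gamma(\,\cdot\;e^{\beta\Delta\cdot\sigma})/\Gamma(e^{\beta\Delta\cdot\sigma}),
\qquad \Delta\cdot\sigma=\sum_e\Delta_e\sigma_e .
\end{equation}
We use the second property only when $\nu$ has a density, and only for almost every $J$ and almost every $\Delta$ that keeps the couplings in the support of $\nu$. Periodic b.c.'s produce covariant metastates \cite{AW,NRS}. So do other coupling-independent b.c.'s, if the origin is placed uniformly at random in the cube.

\section{Gauge Transformations without Symmetry}
\label{sec:gauge}

Let $\bar\nu$ be the average of $\nu$ and its reflection about zero. Then $d\nu=(1+b)\,d\bar\nu$ for an odd function $b$ with $|b|\le1$. We measure the asymmetry by
\begin{equation}
\label{eq:theta}
\theta=\int b^2\,d\bar\nu ,
\end{equation}
which vanishes exactly when $\nu$ is symmetric. For the $\pm J$ model with a fraction $p$ of positive bonds, $\theta=(2p-1)^2$. For a Gaussian of mean $J_0$ and variance one, $b(J)=\tanh(J_0J)$. With $z$ a standard Gaussian,
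\begin{equation}
\label{eq:thetagauss}
\theta=e^{-J_0^2/2}\,\E[\sinh(J_0z)\tanh(J_0z)]\le e^{-J_0^2/2}\,\E[J_0z\sinh(J_0z)]=J_0^2 .
\end{equation}

The \emph{Nishimori model} associated with $\nu$ is the Ising model with weights $\prod_e(1+b(J_e)\sigma_e)$. For Gaussian and $\pm J$ couplings, $b(J)=\tanh(\beta_NJ)$ for some $\beta_N$, so it is the EA model on the Nishimori line \cite{Nishimori}.

Now take a finite graph, a set $V_0$ of its sites, and signs $s_e=\pm1$ on its bonds. Let ${\cal G}$ be the group of site functions $g_x=\pm1$ that equal $1$ on $V_0$. Put $g_e=g_xg_y$, and write $gJ$ and $sJ$ for bondwise products. Define
\begin{equation}
\label{eq:delta}
{\cal N}(J)=\frac1{|{\cal G}|}\sum_{g\in{\cal G}}\prod_e\big(1+b(J_e)g_e\big),
\qquad
\delta=\E\left(1-\frac{{\cal N}(sJ)}{{\cal N}(J)}\right)_+ .
\end{equation}
Thus $\delta$ is small when the free energy cost of the defect $s$ in the Nishimori model is small. Finally, consider independent bond percolation of density $\theta$ on the graph. Let $\Omega_s$ be the event that no $g\in{\cal G}$ satisfies $g_e=s_e$ on all open bonds.

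\medskip
\textit{Lemma 1.} Let $O$ be any function of the couplings with $O(gJ)=O(J)$ for all $g\in{\cal G}$. The total variation distance between the distributions of $O(J)$ and $O(sJ)$ is at most $\delta$, and
\begin{equation}
\delta\le P_\theta(\Omega_s)^{1/2}.
\end{equation}

\textit{Proof.} Let $g$ be uniform on ${\cal G}$ and independent of $J$. For a fixed sign $X$, the variable $XJ_e$ has density $1+Xb$ with respect to $\bar\nu$. Hence, with respect to the product of the $\bar\nu$'s, $gJ$ has density ${\cal N}(Y)$ and $gsJ$ has density ${\cal N}(sY)$. Their total variation distance is the mean of $(1-{\cal N}(sY)/{\cal N}(Y))_+$ at $Y=gJ$. This equals $\delta$, because the ratio is invariant under ${\cal G}$. Since $O(J)=O(gJ)$ and $O(sJ)=O(gsJ)$, the first assertion follows.

For the second we use the comparison argument of Refs.~\cite{AB,PW}. Let $\xi=\pm1$ be a fair coin. Set $X_e=g_e$ if $\xi=1$ and $X_e=g_es_e$ if $\xi=-1$, and let $Y_e=X_eJ_e$. Then
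\[
\delta=\E\big|\E[\xi\mid Y]\big|\le I^{1/2},\qquad I=\E\big(\E[\xi\mid Y]^2\big).
\]
One bond at a time, replace the observation $Y_e$ by an observation that reveals $X_e$ with probability $\theta$ and otherwise reveals nothing. We claim that $I$ does not decrease.

Condition on the observations at all other bonds. Let $m$ and $x$ be the conditional means of $\xi$ and $X_e$, and let $c$ be their conditional covariance. If $|x|=1$, neither observation adds information. Otherwise $Y_e$ has density $1+xb$, and observing it changes $m$ to $m+cb/(1+xb)$. Because $b$ is odd and $\bar\nu$ is symmetric, the mean square increases by
\[
c^2\int\frac{b^2}{1+xb}\,d\bar\nu=c^2\int\frac{b^2}{1-x^2b^2}\,d\bar\nu\le\theta\,\frac{c^2}{1-x^2}.
\]
Revealing $X_e$ increases the mean square by exactly $c^2/(1-x^2)$. This proves the claim.

After all replacements, we observe $X_e$ on the open bonds of the percolation. Outside $\Omega_s$ there is an $h\in{\cal G}$ with $h_e=s_e$ on those bonds. The substitution $g\mapsto gh$ shows that the observations are then independent of $\xi$. Hence $I\le P_\theta(\Omega_s)$. \hfill$\square$

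\medskip
Two flip-related b.c.'s differ by signs $s_e$ on bonds at the boundary. Take $V_0=\Lambda_n$ for twisted b.c.'s, and $V_0=\Lambda_n\cup\partial\Lambda_L$ for fixed ones. Replacing $J$ by $gJ$ replaces $\Gamma_L$ by its image under $\sigma\mapsto g\sigma$, so it leaves ${\cal W}_{n,L}$ unchanged. Lemma 1 therefore gives
\begin{equation}
\label{eq:basic}
d_{n,L}\le\delta\qquad\text{for every }\beta\in[0,\infty].
\end{equation}
The right side does not involve the temperature. If $\nu$ is symmetric, then ${\cal N}\equiv1$ and $\delta=0$, and we recover the theorem of Ref.~\cite{NS98}.

\section{Invariance of the Metastate}
\label{sec:invariance}

Let $p_c$ be the bond percolation threshold of $\mathbb Z^d$. We need the following standard facts \cite{Grimmett}: $p_c=1/2$ for $d=2$; $p_c\ge1/(2d-1)$ in general; and below $p_c$ the probability of an open path from the origin to distance $w$ is at most $Ce^{-cw}$.

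\medskip
\textit{Theorem 1.} Let $\nu$ be any distribution with $\theta<p_c$. There are $C,c>0$, depending only on $d$ and $\theta$, such that periodic b.c.'s and any twisted b.c.'s satisfy
\begin{equation}
\label{eq:thm1}
d_{n,L}\le CL^{(d-1)/2}e^{-c(L-n)}
\end{equation}
for all $n<L$ and all $\beta\in[0,\infty]$. Consequently, for any coupling-independent sequence of twists $t_L$:

(a) The Aizenman-Wehr metastates are the same as for periodic b.c.'s.

(b) For almost every $J$ and every continuous function $F$ on states,
\begin{equation}
\label{eq:hist}
\frac1N\sum_{L\le N}\big[F(\Gamma_L^{t_L})-F(\Gamma_L^{\rm per})\big]\longrightarrow0
\end{equation}
along the full sequence of $N$'s. In particular, the two histograms have the same limit points.

\medskip
\textit{Proof.} The graph is now a torus of side $2L+1$, and distances are measured in its $\ell^\infty$ metric. Put $w=L-n$. Suppose that no endpoint of a reattached bond is joined by an open path to distance $w$. We show that $\Omega_s$ does not occur.

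A cluster containing a reattached bond then lies in a cube of radius $w-1$ about a point on a face of $\Lambda_L$. It therefore misses $\Lambda_n$, and it can be lifted to $\mathbb Z^d$. If the lift of a site $y$ lies in $\Lambda_L+(2L+1)k$, set $h_y=\prod_it_i^{k_i}$. On all other clusters set $h=1$. Then $h\in{\cal G}$ and $h_e=s_e$ on every open bond, as required.

There are at most $2d(2L+1)^{d-1}$ endpoints of reattached bonds, so $P_\theta(\Omega_s)\le CL^{d-1}e^{-cw}$. Lemma 1 and Eq.~(\ref{eq:basic}) give Eq.~(\ref{eq:thm1}), and (a) follows.

For (b) it suffices to treat a countable dense family of $F$'s, each depending on finitely many correlations and bounded by one. Let $X_L$ be the summand in Eq.~(\ref{eq:hist}), and take $n=L-\lceil\sqrt L\,\rceil$ with $L$ large. If $L'<n$, then $X_{L'}$ depends only on couplings in ${\cal B}_n$. Hence $X_{L'}F(\Gamma_L)$ is a function of ${\cal W}_{n,L}$, and $|\E X_{L'}X_L|\le4d_{n,L}$. By Eq.~(\ref{eq:thm1}), these terms have a finite sum over all such pairs $(L',L)$. There are $O(N^{3/2})$ other pairs with $L',L\le N$. So the mean square of the left side of Eq.~(\ref{eq:hist}) is $O(N^{-1/2})$.

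This is summable along $N=j^4$, which gives almost sure convergence along that sequence. The $X_L$ are bounded and $(j+1)^4/j^4\to1$, so convergence holds for all $N$. \hfill$\square$

\medskip
No moment or regularity assumption on $\nu$ is needed. On the square lattice the theorem covers the $\pm J$ model for $0.147<p<0.853$. For comparison, the Nishimori point, beyond which ferromagnetic order appears, is numerically near $p=0.89$. By Eq.~(\ref{eq:thetagauss}), the theorem covers Gaussian couplings whenever $J_0^2<1/(2d-1)$, which for large $d$ is asymptotically the mean field location of that point.

The percolation condition is used only to make $\delta$ small. Part (a) holds whenever $\delta\to0$, that is, whenever the twist cannot be inferred from gauge-invariant data. For $d=2$ this is closely related to being above the error threshold of the toric code \cite{DKLP}.

For a fixed b.c.\ and its global flip we can find the exact condition. Let $m_L$ be the disorder average of $\langle\sigma_0\rangle$ in the Nishimori model on $\Lambda_L$ with plus b.c.'s.

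\medskip
\textit{Theorem 2.} Let $\nu$ be any distribution with $\theta>0$. The limit $m=\lim_Lm_L$ exists. For any coupling-independent fixed b.c.\ $\eta$ and all $\beta\in[0,\infty]$, the b.c.'s $\eta$ and $-\eta$ satisfy
\begin{equation}
\label{eq:thm2}
d_{n,L}\le(1+1/\theta)^{|\Lambda_n|}\,m_L^{1/2}.
\end{equation}
Hence, if $m=0$, they give the same Aizenman-Wehr metastates at every temperature. Conversely, if $m>0$ and $b(J)=\tanh(\beta_NJ)$ with $\beta_N>0$, then the plus and minus metastates differ at $\beta=\beta_N$.

\medskip
\textit{Proof.} Let $g$ be uniform on $\{\pm1\}^{\Lambda_L}$ and equal to $1$ on $\partial\Lambda_L$, and let $Y=gJ$. The conditional distribution of $g$ given $Y$ is the plus state of the Nishimori model with couplings $Y$. By gauge covariance,
\[
m_L=\E\big(g_0\,\E[g_0\mid Y]\big)=\E\big(\E[g_0\mid Y]^2\big).
\]
In the cube $\Lambda_{L+1}$, revealing $g$ outside $\Lambda_L$ can only increase this mean square, and it turns it into $m_L$. So $m_L$ is nonincreasing and $m$ exists.

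Passing from $\eta$ to $-\eta$ corresponds to $s_e=-1$ on $\partial{\cal B}_L$. Let ${\cal T}$ be a spanning tree of $\Lambda_n$, and let $A$ be the event that $g_e=1$ for all $e\in{\cal T}$. On $A$, the function $g$ is constant on $\Lambda_n$. Given $A$ and $g_0=1$, $Y$ has the first of the two distributions compared in the proof of Lemma 1. Given $A$ and $g_0=-1$, it has the second.

In both cases the components of $Y$ in ${\cal B}_n$ have the same distribution and are independent of the remaining components, which we call $Y'$. Write $g_S=\prod_{e\in S}g_e$. Since $1_A=P(A)\sum_{S\subset{\cal T}}g_S$,
\[
\delta=P(A)^{-1}\,\E\big|\E[g_01_A\mid Y']\big|\le\sum_{S\subset{\cal T}}\E\big|\E[g_0g_S\mid Y']\big| .
\]
Given $g$ and $Y'$, the variables $b(Y_e)$ with $e\in{\cal T}$ are independent with means $\theta g_e$. Therefore
\[
\E[g_0g_S\mid Y']=\theta^{-|S|}\,\E\Big[\,\E[g_0\mid Y]\prod_{e\in S}b(Y_e)\ \Big|\ Y'\Big].
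\]
The mean absolute value of the right side is at most $\theta^{-|S|}m_L^{1/2}$. Summing over $S$ and using Eq.~(\ref{eq:basic}) gives Eq.~(\ref{eq:thm2}).

For the converse, the EA model at $\beta_N$ is the Nishimori model. Thus $\E\rho_J(\sigma_0)$ equals $m$ for plus b.c.'s and $-m$ for minus b.c.'s. \hfill$\square$

\medskip
Nishimori \cite{Nishimori} showed that $m=0$ forces the mean magnetization to vanish at every temperature. Theorem 2 strengthens this to flip invariance of the entire distribution of states.

For two general fixed b.c.'s we do not expect $\delta$ to be small, because short loops through the boundary reveal where the two differ. Those cases, and b.c.'s that are not flip-related, need a different argument.

\section{Invariance of the Average over the Metastate}
\label{sec:average}

From now on $\beta<\infty$, and $\nu$ has a density on an interval $(-a,a)$, $0<a\le\infty$, of the form
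\begin{equation}
\label{eq:class}
\nu(dJ)\propto e^{J_0J-U(J)}\,dJ,\qquad U\in C^2\ \text{even},\quad U''\ge1 .
\end{equation}
The main example is the Gaussian with mean $J_0$ and variance one. We assume that
\begin{equation}
\label{eq:small}
d\,|J_0|\,\big(|J_0|+\min\{a,\beta\}\big)\le\frac1{50}.
\end{equation}
This is not a high-temperature condition. For bounded couplings, one interval of $J_0$ works at all positive temperatures. For Gaussian couplings, use the mean field units $J_0=j/\sqrt{2d}$ and $\beta=\hat\beta/\sqrt{2d}$. The condition becomes $|j|(|j|+\hat\beta)\le1/25$, which defines a neighborhood of the whole axis $j=0$ that does not depend on $d$.

Put $K_e=J_e\sigma_e$. By a \emph{test function} we mean $f=\varphi(K)\prod_{x\in A}\sigma_x$, where $A$ is finite and $\varphi$ is the sine or cosine of a rational linear combination of finitely many $K_e$. There are countably many test functions. Their means determine the joint distribution of $(K,\sigma)$, and hence that of $(J,\sigma)$. For a local function $f$, let $S_L$ be the sum of those translates of $f$ that involve only $\Lambda_L$ and ${\cal B}_L$.

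\medskip
\textit{Theorem 3.} Assume Eqs.~(\ref{eq:class}) and (\ref{eq:small}).

(a) Up to null sets, there is exactly one measurable, translation-covariant family $\rho_J$ of Gibbs states. In particular, all covariant metastates have the same average.

(b) For every test function $f$,
\begin{equation}
\label{eq:rate}
\E\sup_{\rm b.c.}\Gamma_L\left(\left|\frac{S_L}{|\Lambda_L|}-\E\rho_J(f)\right|\right)\le\frac{C_f}{\sqrt L}.
\end{equation}
The supremum is over free, twisted and fixed b.c.'s and mixtures of the corresponding states. It lies inside the disorder average, so the b.c.\ may depend on $J$.

(c) For almost every $J$, the following holds for \emph{every} Gibbs state $\Gamma$. With $\Gamma$-probability one, $S_L/|\Lambda_L|\to\E\rho_J(f)$ for all bounded continuous local functions $f$ of $(J,\sigma)$.

\medskip
The theorem follows from a concentration estimate for free b.c.'s. Its strength is that it holds on the scale of the volume, so no boundary effect can overcome it.

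\medskip
\textit{Lemma 2.} Under the same assumptions, for each test function $f$ there are $\lambda_0>0$ and $C_f<\infty$ such that, for all $L$ and $|\lambda|\le\lambda_0$,
\begin{equation}
\label{eq:mgf}
\E\,\Gamma_L^{\rm free}\big(e^{\lambda(S_L-\bar S_L)}\big)\le e^{C_f\lambda^2|\Lambda_L|},
\qquad \bar S_L=\E\,\Gamma_L^{\rm free}(S_L).
\end{equation}

\textit{Proof.} Write $S=S_L$, and let $Z(J)$ be the partition function. Then $Z(J)=Z(K)$ by gauge invariance, and $U$ is even. So the joint distribution of couplings and spins, reweighted by $e^{\lambda S}$, has density proportional to $e^{\Phi(K,\sigma)-G(K)}$, where
\begin{equation}
\Phi=J_0\sum_eK_e\sigma_e+\lambda S,\qquad
G=\sum_eU(K_e)-\beta\sum_eK_e+\log Z(K).
\end{equation}
The second derivative in $\lambda$ of the logarithm of the left side of Eq.~(\ref{eq:mgf}) is the variance of $S$ in this distribution. It suffices to bound that variance by a constant times $|\Lambda_L|$.

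Let $p(\sigma)$ be the spin marginal. Let $\E_\sigma$, $\Var_\sigma$ and $\Cov_\sigma$ refer to $K$ conditioned on $\sigma$. The notation $O(\lambda)$ means a quantity bounded by $C_f|\lambda|$, uniformly in $L$, $K$, $\sigma$ and the sites involved. We decrease $\lambda_0$ whenever necessary.

The function $\log Z$ is convex, so the Hessian of $G$ is at least the identity. The Hessian of $S$ has norm at most $C_f$, because each coupling enters boundedly many translates of $f$. The Brascamp-Lieb inequality \cite{BL} says that, for a density $e^{-V}$ on a convex set with ${\rm Hess}\,V\ge\gamma>0$, one has $\Var F\le\gamma^{-1}\E|\nabla F|^2$. Thus
\begin{equation}
\label{eq:BL}
\Var_\sigma F\le(1+O(\lambda))\,\E_\sigma|\nabla_KF|^2 .
\end{equation}
When $J_0=0$, the spin marginal at $\lambda=0$ is uniform by gauge symmetry. In general it is the Gibbs distribution of an unknown long-range Hamiltonian, and the next three steps control it.

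\smallskip
\textit{Step 1: the effect of flipping one spin.} Let $\sigma^x$ be $\sigma$ with the spin at $x$ reversed. Define
\[
D_x=\Phi(K,\sigma^x)-\Phi(K,\sigma),\qquad r_x=e^{D_x}/\E_\sigma e^{D_x},\qquad M_{xz}=\Cov_\sigma(r_x,r_z).
\]
Here $D_x$ is $-2J_0\sum_{e\ni x}K_e\sigma_e$ plus $\lambda$ times a bounded function of the couplings near $x$, with bounded gradient. Hence, for any real numbers $u_x$,
\[
|\nabla D_x|^2\le8dJ_0^2+O(\lambda),\qquad
\Big|\sum_xu_x\nabla D_x\Big|^2\le\big(16dJ_0^2+O(\lambda)\big)\sum_xu_x^2 .
\]
We have $\nabla r_x=r_x\nabla D_x$, and $dJ_0^2\le0.02$ by Eq.~(\ref{eq:small}). Applying Eq.~(\ref{eq:BL}) to $r_x$ gives $\E_\sigma r_x^2-1\le(0.16+O(\lambda))\,\E_\sigma r_x^2$. Applying it to $\sum_xv_xr_x$, with $u_x=v_xr_x$, then gives
\begin{equation}
\label{eq:M}
\|M\|\le\frac{0.32}{0.84}+O(\lambda)\le0.4
\end{equation}
in operator norm, for every $\sigma$.

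\smallskip
\textit{Step 2: the effect of flipping two spins.} For $x\ne z$, let $\sigma^{xz}$ have both spins reversed, and put
\[
D_{xz}=\Phi(K,\sigma^{xz})-\Phi(K,\sigma^x)-\Phi(K,\sigma^z)+\Phi(K,\sigma).
\]
This equals $4J_0K_e\sigma_e$ if $e=\{x,z\}$ is a bond, plus an $O(\lambda)$ term that vanishes unless $z$ is within a fixed distance of $x$.

Reweight $\E_\sigma$ by $e^{tD_x}$ or by $e^{D_x+D_z+tD_{xz}}$, where $0\le t\le1$. Given the other couplings, $K_e$ then has a density proportional to $e^{-U(k)+\psi(k)}$. Since $\partial_e\log Z\in[-\beta,\beta]$, we have $|\psi'|\le h$ with $h=2\beta+3|J_0|+O(\lambda)$.

By monotonicity of the likelihood ratio, the mean of $K_e$ lies between the means for $\psi(k)=-hk$ and $\psi(k)=hk$. These are at most $h$ in absolute value: they vanish at $h=0$, and their derivative in $h$ is, up to sign, a variance that is at most one by the Brascamp-Lieb inequality. So under all these reweightings the mean of $K_e$ is bounded in absolute value by $k_*=\min\{a,h\}$. By Eq.~(\ref{eq:small}),
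\[
d\,|J_0|\,k_*\le0.06+O(\lambda).
\]

Define
\[
c_x=\left(\frac{p(\sigma^x)}{p(\sigma)}\right)^{1/2},\qquad
\chi_{xz}=\frac{p(\sigma)\,p(\sigma^{xz})}{p(\sigma^x)\,p(\sigma^z)} .
\]
Then $\log c_x^2=\log\E_\sigma e^{D_x}$ is the integral over $t$ of the reweighted mean of $D_x$. Its absolute value is at most $4d|J_0|k_*+O(\lambda)\le1/2$, so
\begin{equation}
\label{eq:rates}
e^{-1/4}\le c_x\le e^{1/4}.
\end{equation}
Similarly,
\[
\chi_{xz}=(1+M_{xz})\,e^{\ell_{xz}},\qquad
\ell_{xz}=\log\frac{\E_\sigma e^{D_x+D_z+D_{xz}}}{\E_\sigma e^{D_x+D_z}},
\]
and $\ell_{xz}$ is the integral over $t$ of the reweighted mean of $D_{xz}$. Consequently
\[
\sum_{z\ne x}|e^{\ell_{xz}/4}-1|\le2d\,(e^{0.06/d}-1)+O(\lambda)\le0.13 .
\]

Let $Q$ be the symmetric matrix with zero diagonal and $Q_{xz}=\chi_{xz}^{1/4}-1$. Off the diagonal,
\[
Q_{xz}=\tfrac14M_{xz}+R_{xz}+(1+M_{xz})^{1/4}\,(e^{\ell_{xz}/4}-1).
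\]
Here $|R_{xz}|\le M_{xz}^2/4$, by Taylor's theorem and $|M_{xz}|\le0.4$. We bound the three resulting matrices separately. The first has largest eigenvalue at most $0.1$, since the diagonal of $M$ is nonnegative. The second has absolute row sums at most $\|M\|^2/4\le0.04$. The third has absolute row sums at most $1.1\times0.13$. Hence, for every $\sigma$,
\begin{equation}
\label{eq:Q}
u\cdot Qu\le\tfrac12|u|^2\qquad\text{for all }u .
\end{equation}

\smallskip
\textit{Step 3: a Poincar\'e inequality for the spins.} We use the discrete Bochner method of Ref.~\cite{BCDP}; a related criterion appears in Ref.~\cite{AJKPV}. Put $\nabla_xF=F(\sigma^x)-F(\sigma)$ and ${\cal L}F=\sum_xc_x\nabla_xF$. This generator is irreducible and reversible for $p$, with
\[
-\E_p[F{\cal L}F]=\tfrac12\E_p\sum_xc_x(\nabla_xF)^2 .
\]
For $x\ne z$, the quantity
\[
p(\sigma)\,c_xc_z\,\chi_{xz}^{1/4}=\big[p(\sigma)p(\sigma^x)p(\sigma^z)p(\sigma^{xz})\big]^{1/4}
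\]
is constant on each square $\{\sigma,\sigma^x,\sigma^z,\sigma^{xz}\}$. The sum of $\nabla_xF\,\nabla_zF$ over the square is $(\nabla_x\nabla_zF)^2\ge0$. Therefore $\E_p[c_xc_z(1+Q_{xz})\nabla_xF\,\nabla_zF]\ge0$.

Expand $({\cal L}F)^2$ and write $u_x=c_x\nabla_xF$. By Eqs.~(\ref{eq:Q}) and (\ref{eq:rates}),
\[
\E_p({\cal L}F)^2\ge\E_p\big[|u|^2-u\cdot Qu\big]\ge\tfrac12\E_p|u|^2\ge-e^{-1/4}\,\E_p[F{\cal L}F].
\]
Taking $F$ to be an eigenfunction shows that the spectral gap is at least $e^{-1/4}$. Using Eq.~(\ref{eq:rates}) once more,
\begin{equation}
\label{eq:poincare}
\Var_pF\le\E_p\sum_x(\nabla_xF)^2 .
\end{equation}

\smallskip
\textit{Step 4: the variance of $S$.} Let $F(\sigma)=\E_\sigma S(K,\sigma)$, so that $\Var S=\E_p\Var_\sigma S+\Var_pF$. By Eq.~(\ref{eq:BL}), $\Var_\sigma S\le C_f|\Lambda_L|$. The conditional distribution given $\sigma^x$ has density $r_x$ relative to that given $\sigma$, so
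\[
\nabla_xF=\Cov_\sigma(r_x,S)+\E_\sigma\big[r_x\big(S(K,\sigma^x)-S(K,\sigma)\big)\big].
\]
The last term is bounded by $C_f$. By the Cauchy-Schwarz inequality applied to $\sum_xv_xr_x$, we have $\sum_x\Cov_\sigma(r_x,S)^2\le\|M\|\,\Var_\sigma S$. Equations~(\ref{eq:M}) and (\ref{eq:poincare}) now give $\Var_pF\le C_f|\Lambda_L|$, which completes the proof. \hfill$\square$

\medskip
\textit{Proof of Theorem 3.} Put $Y_L=2\beta\sum_{e\in\partial{\cal B}_L}|J_e|$. Every b.c.\ in (b) satisfies $\Gamma_L\le e^{Y_L}\Gamma_L^{\rm free}$. By the DLR equations, so does the marginal on $\Lambda_L$ of any infinite-volume Gibbs state.

Fix a test function and $0<\lambda\le\lambda_0$, and let $R_L=\Gamma_L^{\rm free}(e^{\lambda|S_L-\bar S_L|})$. Lemma 2 gives $\E R_L\le2e^{C_f\lambda^2|\Lambda_L|}$. By Jensen's inequality, each of the above states satisfies
\[
\lambda\,\Gamma_L(|S_L-\bar S_L|)\le Y_L+\log R_L .
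\]
Take the supremum over b.c.'s and average over $J$. Since $\E Y_L=O(L^{d-1})$, the choice $\lambda=\lambda_0/\sqrt L$ gives
\begin{equation}
\label{eq:near}
\E\sup_{\rm b.c.}\Gamma_L(|S_L-\bar S_L|)\le C_f|\Lambda_L|/\sqrt L .
\end{equation}

A translation-covariant family $\rho_J$ exists: take the average over a periodic b.c.\ metastate. For any such family, $\E\rho_J(S_L)=|\Lambda_L|\,\E\rho_J(f)+O(L^{d-1})$. So Eq.~(\ref{eq:near}) implies
\[
\big|\E\rho_J(f)-\bar S_L/|\Lambda_L|\big|\le C_f/\sqrt L .
\]
The number $\bar S_L$ does not depend on the family. All families therefore give the same mean to every test function, and so define the same joint distribution of $(J,\sigma)$. This proves (a), and Eq.~(\ref{eq:near}) then gives (b).

For (c), fix $\epsilon>0$ and take $\lambda=\min\{\lambda_0,\epsilon/(2C_f)\}$, with $C_f$ as in Lemma 2. Almost surely $Y_L=o(|\Lambda_L|)$, by the law of large numbers. By Markov's inequality and the Borel-Cantelli lemma, almost surely $R_L\le L^2e^{C_f\lambda^2|\Lambda_L|}$ for all large $L$. For such $J$, every Gibbs state satisfies
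\[
\Gamma\big(|S_L-\bar S_L|\ge\epsilon|\Lambda_L|\big)\le L^2\,e^{Y_L-\lambda\epsilon|\Lambda_L|/2}
\]
for large $L$, and the right side is summable. This proves (c) for all test functions at once. The empirical distributions of the couplings are almost surely tight, so the convergence extends to all bounded continuous local functions. \hfill$\square$

\medskip
Theorem 3 does not say that the Gibbs state is unique. It is compatible with uncountably many pure states. It says that no spatial average of a local function of a single configuration can tell them apart, so differences among them are visible only through quantities such as overlaps.

\section{Pure States in Finite Volumes}
\label{sec:pure}

We now return to the question that motivated Ref.~\cite{NS98}. Every Gibbs state has a unique decomposition $\Gamma=\int\alpha\,w_\Gamma(d\alpha)$ into pure states $\alpha$ \cite{Georgii}. Call $\Gamma$ \emph{simple} if $w_\Gamma$ is concentrated on one pure state and its global flip, which may coincide. The droplet picture \cite{FH} and the chaotic pairs picture \cite{NS97,NS98} both assert that the periodic b.c.\ metastate is supported on simple states. Let $\bar\Gamma$ denote the average of $\Gamma$ and its global flip.

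\medskip
\textit{Corollary.} Under the assumptions of Theorem 3, let $\kappa_J$ and $\kappa'_J$ be covariant metastates. If $\kappa_J$ is supported on simple states for almost every $J$, then so is $\kappa'_J$, and $\bar\Gamma$ has the same distribution under both.

\medskip
\textit{Proof.} Both metastates have the average $\rho_J$. Change the single coupling $J_e$ by $\Delta$, and put $t=\tanh\beta\Delta$. By Eq.~(\ref{eq:cov}),
\[
\rho_{J+\Delta}(\sigma_e)=\int\frac{\Gamma(\sigma_e)+t}{1+t\,\Gamma(\sigma_e)}\,\kappa_J(d\Gamma)
\]
for almost every small $t$, and the same holds with $\kappa'_J$. The two integrals are analytic in $t$. Comparing their derivatives at $t=0$ shows that $\Gamma(\sigma_e)^2$ has the same mean under $\kappa_J$ and $\kappa'_J$.

By uniqueness of the decomposition, $w_\Gamma$ has the same average $w_{\rho_J}$ under both metastates. For a simple state, $\Gamma(\sigma_e)^2=\int\alpha(\sigma_e)^2\,w_\Gamma(d\alpha)$. It follows that
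\[
\int\Big[\int\alpha(\sigma_e)^2\,w_\Gamma(d\alpha)-\Gamma(\sigma_e)^2\Big]\kappa'_J(d\Gamma)=0 .
\]
The bracket is a variance. So $\alpha(\sigma_e)=\Gamma(\sigma_e)$ for all $e$, for $\kappa'_J$-almost every $\Gamma$ and $w_\Gamma$-almost every $\alpha$.

Apply this at $J+\Delta$, with $\Delta$ small and supported in ${\cal B}_n$. The map (\ref{eq:cov}) takes pure states to pure states and multiplies their weights by positive factors. By Fubini's theorem, almost every pair $(\Gamma,\alpha)$ therefore satisfies $\alpha^\Delta(\sigma_e)=\Gamma^\Delta(\sigma_e)$ for all $e\in{\cal B}_n$ and almost every small $\Delta$.

This says that the analytic functions $\alpha(e^{\beta\Delta\cdot\sigma})$ and $\Gamma(e^{\beta\Delta\cdot\sigma})$ have the same logarithmic derivatives. They agree at $\Delta=0$, so they are equal. Their Taylor coefficients include all even correlations in $\Lambda_n$, and $n$ is arbitrary. Hence $\bar\alpha=\bar\Gamma$ for $w_\Gamma$-almost every $\alpha$.

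By uniqueness of the decomposition of $\bar\Gamma$, the state $\Gamma$ is simple. Under either metastate, the distribution of $\bar\Gamma$ is that of $\bar\alpha$ under $w_{\rho_J}$. \hfill$\square$

\medskip
So in this range of parameters there are only two possibilities. Either all covariant metastates are simple and agree up to the global flip, or all of them give positive weight to mixtures of pure states that are not flip-related. In particular, replacing periodic b.c.'s by translation-averaged free or fixed ones can neither create nor remove such mixtures.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the invariance of the metastate does not require a symmetric coupling distribution. For twisted b.c.'s it holds for every distribution below an explicit threshold of asymmetry. For the global flip of a fixed b.c., with Gaussian or $\pm J$ couplings, it holds at all temperatures exactly when the Nishimori line is unmagnetized. In both cases the proof transfers a question about the low-temperature spin glass to the Nishimori model, and requires no knowledge of the spin glass phase itself.

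For weakly biased Gaussian couplings we have also proved the translation-averaged form of the conjecture of Ref.~\cite{NS98} on the average over the metastate, with a rate of convergence that is uniform over b.c.'s.

Several questions remain. Theorem 3 requires a spatial average and a positive temperature, and it does not cover $\pm J$ couplings. For unbounded couplings, the range of $J_0$ that it covers shrinks as the temperature goes to zero. If mixtures of many pure states occur, we do not know whether their distribution is the same for b.c.'s that are not flip-related. Finally, nothing here decides whether such mixtures occur in a fixed dimension. What the Corollary shows is that the answer is the same for every covariant metastate.

\begin{thebibliography}{99}
\bibitem{EA} S.F. Edwards and P.W. Anderson, J. Phys. F \textbf{5}, 965 (1975).
\bibitem{NS98} C.M. Newman and D.L. Stein, \textit{Simplicity of state and overlap structure in finite-volume realistic spin glasses}, Phys. Rev. E \textbf{57}, 1356 (1998); arXiv:cond-mat/9711010.
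\bibitem{NRS} C.M. Newman, N. Read, and D.L. Stein, \textit{Metastates and replica symmetry breaking}, arXiv:2204.10345.
\bibitem{MMP} E. Marinari, J.-C. Mourrat, and G. Parisi, \textit{The Edwards-Anderson model in large dimension}, arXiv:2612.39737.
\bibitem{ALMP} P.M. Aronow, P. Lopatto, E. Marinari, and G. Parisi, \textit{The local overlap law for the Edwards-Anderson model in high dimension}, arXiv:2612.47098.
\bibitem{Goel} Goel, \textit{Parisi's replica symmetry breaking holds for nearest-neighbor Edwards-Anderson (1975) spin glasses in high dimension}, Hexagon 2612.07021 (2026), as described in Ref.~\cite{ALMP}.
\bibitem{Nishimori} H. Nishimori, Prog. Theor. Phys. \textbf{66}, 1169 (1981).
\bibitem{Kitatani} H. Kitatani, J. Phys. Soc. Jpn. \textbf{61}, 4049 (1992).
\bibitem{AB} E. Abbe and E. Boix-Adser\`a, \textit{An information-percolation bound for spin synchronization on general graphs}, Ann. Appl. Probab. \textbf{30}, 1066 (2020).
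\bibitem{PW} Y. Polyanskiy and Y. Wu, \textit{Application of the information-percolation method to reconstruction problems on graphs}, Math. Stat. Learn. \textbf{2}, 1 (2020).
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. \textbf{130}, 489 (1990).
\bibitem{NS97} C.M. Newman and D.L. Stein, Phys. Rev. E \textbf{55}, 5194 (1997).
\bibitem{Grimmett} G. Grimmett, \textit{Percolation}, 2nd ed. (Springer, Berlin, 1999).
\bibitem{DKLP} E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. \textbf{43}, 4452 (2002).
\bibitem{BL} H.J. Brascamp and E.H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, J. Funct. Anal. \textbf{232}, 222 (2006).
\bibitem{AJKPV} N. Anari, V. Jain, F. Koehler, H.T. Pham, and T.-D. Vuong, \textit{Universality of spectral independence with applications to fast mixing in spin glasses}, arXiv:2307.10466.
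\bibitem{Georgii} H.-O. Georgii, \textit{Gibbs Measures and Phase Transitions} (de Gruyter, Berlin, 1988), Chap.~7.
\bibitem{FH} D.S. Fisher and D.A. Huse, Phys. Rev. Lett. \textbf{56}, 1601 (1986).
\end{thebibliography}

\end{document}
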